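\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\RE{{\sc Random Edge}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\eps{\varepsilon}

\title{Monotone Paths and Pivot Rules\\ on Four-Dimensional Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A monotone path on a simple $4$-polytope with $n$ facets can have $\Theta(n^2)$ edges. We show that it always splits into $O(n^{7/4+\eps})$ arcs of two-dimensional faces. Hence Johnson's deterministic least-recently-basic rule, Bland's rule with a random order, and every rule that gives each improving edge a probability bounded from below are subquadratic in dimension four. On the other hand, $\Omega(n^{3/2})$ arcs may be needed, and \RE\ may take $n^{4/3-o(1)}$ steps.
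\end{abstract}

\section{Introduction}

The deformed products of Amenta and Ziegler \cite{AZ} force the classical pivot rules to take $\Theta(n^{\lfloor d/2\rfloor})$ steps on linear programs with $n$ constraints in fixed dimension $d$. Up to a constant, this is the largest possible number of vertices. Randomized rules such as \RE, which picks an improving edge uniformly at random, and history-based rules both try to avoid such behavior.

In dimension three all rules are linear, and Kaibel, Mechtel, Sharir and Ziegler \cite{KMSZ} bounded the constants. In growing dimension there are superpolynomial lower bounds for \RE\ \cite{FHZ}, and for Johnson's rule on abstract cubes \cite{Th}. Dimension four is the first in which the order of growth is in question. Suitable recursive rules are linear in every fixed dimension \cite{Ka,MSW}. For the local rules considered here, we know of no published bound below the trivial $O(n^2)$, except on special polytopes: Gillmann \cite{Gi} proved that \RE\ is linear on dual cyclic $4$-polytopes and on products of two polygons.

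We assume that the feasible region is a simple $4$-polytope $P$ with at most $n$ facets, and that the objective function, to be maximized, has distinct values at the vertices. An \emph{arc} of a monotone path is a subpath contained in a $2$-face. Let $a(n)$ be the least number such that every monotone path on every such program can be cut into at most $a(n)$ arcs. The quadratic paths on deformed products consist of only $O(n)$ arcs, since they run along one large polygon after another. Our main result is that long arcs are unavoidable on \emph{every} quadratic path. For each $\eps>0$,
\[
\Omega(n^{3/2})\ \le\ a(n)\ \le\ O(n^{7/4+\eps})
\]
(Theorems~\ref{thm:low} and~\ref{thm:main}). This yields the following bounds on the expected number of steps (Corollary~\ref{cor:rules}).
\begin{itemize}
\item Johnson's \emph{least-recently-basic} rule \cite{Cu} takes the improving edge that leaves the facet which has been tight for the longest time. It needs $O(n^{7/4+\eps})$ steps, however ties are broken.
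\item Call a rule \emph{$\delta$-random} if, given any history, it takes each improving edge with probability at least $\delta$. Otherwise it may be adversarial. It needs $O(n^{7/4+\eps}/\delta)$ steps.
\item \emph{Bland's rule} leaves the first possible facet in a fixed order. If the order is uniformly random, it needs $O(n^{15/8+\eps})$ steps.
\end{itemize}
Section~\ref{sec:low} also shows that none of this can be improved to a linear bound for $\delta$-random rules: \RE\ can take $n^{4/3-o(1)}$ steps, and a $\frac14$-random rule can take $n^{3/2-o(1)}$. The exact exponents remain open.

The reason for the upper bounds is that, apart from $O(n^{3/2+\eps})$ vertices, every simple $4$-polytope looks locally like a product of two polygons (Lemma~\ref{lem:grid}). The constructions of Nevo, Santos and Wilson \cite{NSW} show that this exponent $3/2$ is optimal, and that the statement fails for duals of simplicial spheres. So convexity has to enter the proof.

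\section{Lower Bounds}\label{sec:low}

The examples follow the block pattern of Sharir's long monotone paths in line arrangements (see \cite{EG}). The cuts in a product of polygons are dual to the ``holes'' of \cite{NSW}, and repeated vertex truncation was used to guide \RE\ in \cite{KMSZ}.

\subsection{Blocks and Connectors}

Fix $m,k\ge2$. Let $P_0$ be the product of two polygons. The first has the vertices $(x,x^2)$ with $x=I+\gamma i$, where $1\le I\le m$ and $0\le i\le k+1$. The second has the vertices $(y,y^2)$ with $y=0,1,\dots,y_{\max}=m(k+1)$. We maximize $x+\beta y$, where $\beta=1/(10y_{\max})$ and $\gamma>0$ is sufficiently small.

The \emph{block} $(I,J)$, for $1\le I,J\le m$, is the $k\times k$ grid of vertices with this $I$, with $1\le i\le k$, and with $(J-1)(k+1)<y<J(k+1)$. Each of its vertices has two improving edges, ``right'' and ``up''. We order the blocks lexicographically. The aim is to join the upper right corner of each block to the lower left corner of the next by a monotone path of bounded length.

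\paragraph{Splitting a facet.}
Let $z\ge0$ define a facet of a simple polytope, and let $\ell$ be an affine function that vanishes at none of the vertices of that facet. Replace $z\ge0$ by the two inequalities $z\pm\eta\ell\ge0$, with $\eta$ tiny. This cuts the facet in two along $\ell=0$ and moves the old vertices arbitrarily little. In particular, a segment joining interior points of two edges of a $2$-face can be turned into an edge at the price of one facet.

\paragraph{From $(I,J)$ to $(I,J+1)$.}
Put $\xi=(x-I)/\gamma$ and $y^*=J(k+1)$, and add the inequality
\[
k^{-2}\bigl(\xi-\tfrac12\bigr)\bigl(\xi-k-\tfrac12\bigr)+(y-y^*)^2\ \ge\ 0,
\]
where $x^2$ and $y^2$ are read as coordinates. It cuts off exactly the $k$ vertices with this $I$, with $1\le i\le k$, and with $y=y^*$. The new facet has vertices $D_i$ and $U_i$ on column $i$, below and above $y^*$. It also has vertices $L$ and $R$ at the two ends of the removed piece of row $y^*$.

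The points $L,D_1,\dots,D_k,R$ form a $2$-face, and $D_1,D_k$ have the same $y$-coordinate. Let $q$ be the midpoint of $D_kR$, and let $q'$ lie three quarters of the way from $D_1$ to $L$. Split the new facet so that $qq'$ becomes an edge. Along $D_k,q,q',L,U_1$ the coordinate $y$ increases, so for small $\gamma$ this is a monotone connector.

\paragraph{From $(I,m)$ to $(I+1,1)$.}
Consider the product of the edge from $x=I+\gamma(k+1)$ to $x=I+1$ with the edge from $y=0$ to $y=y_{\max}$. In this quadrilateral take $q$ one third of the way along the side $y=y_{\max}$, and $q'$ two thirds of the way along the side $y=0$. Then $q'$ is better than $q$. Split the facet that lies over the first of the two edges so that $qq'$ becomes an edge. Together with boundedly many old edges, this gives the connector.

\paragraph{Example 1.}
The resulting polytope has $O(mk+m^2)$ facets. After a slight perturbation the objective function is generic. Take $k=m$, and cross each block along the diagonal staircase. No three consecutive edges of a staircase lie in a $2$-face. So the whole path needs $\Omega(m^3)$ arcs, and $n=O(m^2)$.

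\subsection{Steering a Random Walk}

Let $v$ be a vertex with at most three improving edges, and let $e$ be one of them. Truncate $v$ so that the new vertex $w$ on $e$ is the best vertex of the new tetrahedron. From a new vertex on an incoming edge, \RE\ moves directly to $w$ with probability at least $\frac13$, and from $w$ it must follow $e$.

The other outgoing edges carry at most two new vertices. One has two improving edges and the other, if present, has three. We treat them recursively, now preferring their edges to $w$. After $j$ rounds we have used $O(j^2)$ facets, and a walk that enters leaves along $e$ with probability at least $1-(2/3)^j$. We say that $v$ has been \emph{steered}.

\paragraph{Example 2.}
Take $k=m^2$ and start \RE\ in the lower left corner of a block. It makes at least $k-1$ steps before it reaches the top row or the right column. By Hoeffding's inequality, with probability at least $1-m^{-3}$ it arrives there within distance $O(\sqrt{k\log m})$ of the upper right corner.

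Steer these possible points of arrival towards the corner, and steer the vertices of the connectors forward, using $j=O(\log m)$ rounds each. Then the walk crosses all $m^2$ blocks with probability at least $\frac12$. It takes $\Omega(m^4)$ expected steps, and $n=O(m^3\log^{5/2}m)$.

\paragraph{Example 3.}
Take $k=m$. Let a rule step towards the diagonal with probability $\frac34$ at the unsteered off-diagonal vertices of the blocks, and choose uniformly everywhere else. With high probability it stays within $O(\log m)$ of the diagonals. Steering as before gives $\Omega(m^3)$ steps with $n=O(m^2\log^3m)$.

The three examples prove the following.

\begin{theorem}\label{thm:low}
We have $a(n)=\Omega(n^{3/2})$. In the worst case, \RE\ takes $\Omega(n^{4/3}/\log^{10/3}n)$ expected steps in dimension four, and some $\frac14$-random rule takes $\Omega(n^{3/2}/\log^{9/2}n)$.
\end{theorem}

\section{Upper Bounds}\label{sec:high}

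Everything in this section rests on one statement about polytopes, which involves no objective function.

\begin{theorem}\label{thm:core}
For every $\eps>0$, a family of edges of a simple $4$-polytope with $n$ facets, no two of them in a common $2$-face, has $O(n^{3/2+\eps})$ members.
\end{theorem}

Dually, this bounds the number of edge-disjoint triangles in the boundary of a simplicial $4$-polytope. It is a convex version of Kalai's problem on almost disjoint triangles \cite{KS}. The proof is in the appendix. Here we deduce the main result from it.

\begin{theorem}\label{thm:main}
For every $\eps>0$ we have $a(n)=O(n^{7/4+\eps})$.
\end{theorem}

\subsection{Almost All Vertices Lie in a Grid}

Choose a maximal family of edges as in Theorem~\ref{thm:core}, and \emph{mark} all $2$-faces that contain one of its members. There are $h=O(n^{3/2+\eps})$ marked faces, and every edge lies in at least one.

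Call a vertex a \emph{crossing} if each of its four edges lies in exactly one marked face. A crossing lies in exactly two marked faces. They have the form $a\cap a'$ and $b\cap b'$, where $a,a',b,b'$ are its four facets, so they meet in this vertex only.

Call a vertex \emph{regular} if it is a crossing, its four unmarked $2$-faces are quadrilaterals all of whose vertices are crossings, and it is neither the source nor the sink of a marked face. The other vertices are \emph{singular}.

\begin{lemma}\label{lem:grid}
The number $S$ of singular vertices is $O(h)$.
\end{lemma}

\begin{proof}
Let $h_a$ be the number of marked faces in the facet $a$, so that $\sum_a h_a=2h$. The adjacency graph of the $2$-faces of $a$ is planar. Hence at most $6h$ edges lie in two marked faces, and at most $12h$ vertices are not crossings.

For an unmarked face $G\subset a$, let $d_a(G)$ be the number of marked faces of $a$ that share an edge with $G$. The edge bound for planar bipartite graphs gives $\sum_G\max\{d_a(G)-2,0\}\le2h_a$. So those numbers $d_a(G)$ that are at least $3$ sum to at most $12h$ in total.

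An unmarked face $G=a\cap b$ has at most $d_a(G)+d_b(G)$ edges. Therefore the unmarked faces with five or more edges have at most $24h$ vertices altogether. Only $O(h)$ faces contain a non-crossing. If all vertices of $G$ are crossings, the marked faces along its edges lie alternately in $a$ and in $b$, so $G$ is not a triangle. Finally, the marked faces have at most $2h$ sources and sinks.
\end{proof}

A regular vertex has exactly two improving edges, one in each marked face. A path through it either goes \emph{straight}, staying in the same marked face, or \emph{turns}. If we cut a monotone path at its turns and at its singular vertices, the pieces are arcs. So it remains to count turns.

\subsection{Counting Turns}

A \emph{chart} is a map from the lattice points of an axis-parallel rectangle to regular vertices, with the following properties. Each row and each column runs along a marked face. The row and the column through a point use its two different marked faces. Unit squares go to quadrilaterals.

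By the definition of regularity, a chart can be extended by one layer across any of its sides, unless this layer contains a singular vertex. Near a given vertex, charts are unique up to the symmetries of the lattice. Each row and each column is a monotone path in one direction or the other.

Charts are injective. Indeed, suppose that two points in different rows and different columns had the same image. Then either the row of one and the column of the other would be the same face, which is impossible at the point where they cross, or the two rows would be the same face, which a column would meet twice.

\begin{lemma}\label{lem:box}
Given a chart on $[-8j,8j]^2$, a monotone path has $O(j)$ turns in the image of $[-2j,2j]^2$.
\end{lemma}

\begin{proof}
Suppose that two adjacent rows have opposite directions, and that two adjacent columns do too. Then the quadrilateral between them is a directed cycle or has two sinks, which is impossible. So we may assume that all rows point to the right.

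Group the columns into maximal \emph{bands} of consecutive columns with the same direction. The best vertex of a band is joined by an improving edge to the worst vertex of the next band. Hence the path never returns to an earlier band.

Fix a band with $w$ columns. A \emph{visit} is a maximal subpath along edges of the chart within this band. It is a staircase. At most one visit is entered from the previous band or contains the start of the path, and that visit has $O(w)$ turns.

Any other visit starts on the boundary of the chart. If it meets $[-2j,2j]^2$ and has $t$ turns, then the rectangle spanned by its endpoints has one side of length at least $6j$ and the other of length at least $(t-3)/2$. So this rectangle contains at least $jt$ vertices. Their objective values lie between those of the two endpoints, so the rectangles of different visits are disjoint. The band has $w(16j+1)$ vertices, and thus these visits have $O(w)$ turns in total. Now sum over the bands.
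\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a regular vertex $v$, let $r(v)$ be the largest $r$ such that there is a chart on $[-r,r]^2$ centered at $v$. Only $O(S)$ vertices have $r(v)<8$.

Let $j$ be a power of two. Among the vertices with $8j\le r(v)<16j$, choose a maximal set of \emph{centers} whose boxes $[-j,j]^2$ have disjoint images. Their boxes $[-2j,2j]^2$ cover all these vertices. Since $P$ has $O(n^2)$ vertices, there are $O(n^2/j^2)$ centers.

There are also only $O(S)$ centers. To see this, extend the chart of a center one side at a time, until a singular vertex is met. This gives a neighbor $x$ of a singular vertex from which the whole box $[-j,j]^2$ can be reached, through regular vertices, by at most $17j$ straight steps, one turn, and at most $17j$ further straight steps. Only $O(j^2)$ vertices can be reached in this way from a given $x$, so each $x$ serves $O(1)$ centers.

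By Lemma~\ref{lem:box}, the number of turns is at most a constant times
\[
S+\sum_{j=1,2,4,\dots} j\cdot\min\{S,\,n^2/j^2\}\ =\ O\bigl(S+n\sqrt S\bigr)\ =\ O(n^{7/4+\eps}).\qedhere
\]
\end{proof}

\subsection{Pivot Rules}

\begin{corollary}\label{cor:rules}
In dimension four, the least-recently-basic rule takes $O(n^{7/4+\eps})$ steps. Every $\delta$-random rule takes $O(n^{7/4+\eps}/\delta)$ expected steps. Bland's rule with a random order takes $O(n^{15/8+\eps})$ expected steps.
\end{corollary}

\begin{proof}
We have shown that a monotone path has $O(n^{7/4+\eps})$ turns and singular vertices. Suppose it arrives at a regular vertex along the edge $a\cap a'\cap b$ of the marked face $a\cap a'$. Going straight leaves $b$, while turning leaves $a$ or $a'$.

If the path went straight at the previous vertex, then $b$ became tight there, later than $a$ and $a'$. So the least-recently-basic rule never goes straight twice in a row.

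A $\delta$-random rule turns with conditional probability at least $\delta$ whenever it arrives at a regular vertex. This gives the second bound.

For Bland's rule put $p=n^{-1/8}$, and call the last $\lceil pn\rceil$ facets \emph{late}. They contain $O(pn^2)$ vertices. With probability at least $1-1/n$, any $Cp^{-1}\log n$ consecutive edges of any $2$-face include an edge whose third facet is late, for a suitable constant $C$. If $b$ is late and $a,a'$ are not, the rule turns. So each of our arcs either lies in a late facet or has length $O(p^{-1}\log n)$.
\end{proof}

\section{Discussion}

We have not determined the exponent of $a(n)$, which lies between $3/2$ and $7/4$. We conjecture that the lower bound is right, and that $4/3$ is the true exponent for \RE. The proof of Theorem~\ref{thm:main} treats every singular vertex as a place where the path might jump backwards. Most singular vertices created by cutting a hole into a grid do not seem to permit this, and a sharper bound would have to exploit that.

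Section~\ref{sec:high} uses only that the orientation is acyclic with a unique sink in each face. The upper bounds therefore hold for abstract objective functions too, provided the graph is that of a convex polytope. We obtain no explicit dependence of the constants on $\eps$. We also do not know whether Zadeh's rule or Cunningham's rule is subquadratic in dimension four.

\appendix
\section{Proof of Theorem~\ref{thm:core}}

From a counterexample we extract a random edge no two of whose three facets share much information. We then show that convexity forces two of them to do so. The first step is the usual entropy form of a Brascamp--Lieb inequality (compare \cite{CC}). Logarithms are binary.

\subsection{An Extremal Distribution}

We regard $P$ as a cone in $\R^5$, and each facet as a linear functional that is nonnegative on the cone. For each edge $e$ of the family, choose $v(e)$ in its relative interior. Exactly three facets vanish at $v(e)$.

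Color the facets with three colors so that at least $2/9$ of the edges of the family have three differently colored facets, and keep only these edges. For a random edge $e$, its facets $X_1,X_2,X_3$ of the three colors are random variables, which we call the \emph{classes}. Any two of them determine $e$.

Let $\theta=\frac12+\frac\eps3<1$, and choose the distribution of $e$ so as to maximize
\[
\Phi=H(e)-\theta\bigl(H(X_1)+H(X_2)+H(X_3)\bigr).
\]
If $\Phi$ is bounded over all polytopes and families, then the uniform distribution gives the theorem. So suppose that $\Phi\to\infty$ along a sequence of examples.

Let $W$ be a function of $e$. The average value of the functional over the distributions conditioned on $W$ is $\Phi-H(W)+\theta\sum_iI(X_i;W)$. This is at most $\Phi$. With $\eta=2-1/\theta>0$ we get
\begin{equation}\label{eq:bl}
\textstyle\sum_iI(X_i;W)\le(2-\eta)H(W).
\end{equation}
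Conditioned on $X_i=f$, the functional equals $(1-2\theta)H(e\mid X_i=f)\le0$. Taking for $W$ the indicator of this event gives $\Pr(X_i=f)\le1/\Phi$. So the probability of any single facet tends to $0$.

\paragraph{Conventions.}
Fix a nonprincipal ultrafilter on the sequence. Events, vectors and hyperplanes are sequences of such objects. They are \emph{fixed} if they do not depend on $e$. Probabilities and entropies are limits along the ultrafilter, and \emph{finite} means of size bounded along the sequence. An event is \emph{large} if its probability is positive, and \emph{null} otherwise.

We shall condition on large events finitely many times. Each time we discard the edges outside the event, and the facets with no remaining edge. Single facets remain null.

Apply \eqref{eq:bl} to the variable that equals $W$ on an event $E$ and takes a new value outside $E$. This shows that, conditioned on $E$, any two different classes $X,Y$ satisfy
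\begin{equation}\label{eq:ent}
H(W\mid X)+H(W\mid Y)\ \ge\ \eta H(W)-2/\Pr(E),
\end{equation}
where $\Pr(E)$ refers to the original distribution. We mostly use the following consequence.
\begin{quote}
$(*)$ Given $\rho,K>0$, there is $\kappa>0$ for which the following cannot happen: on an event of probability at least $\rho$, each value of $W$ has probability at most $\kappa$, and for each of two classes, the average number of values of $W$ that are possible given that class is at most $K$.
\end{quote}

\subsection{Two Tools}

The first tool is a standard sampling argument in the manner of \cite{CS}.

\begin{lemma}\label{lem:caps}
For each $\kappa>0$ there is $N$ with the following property. For any finitely supported random point of $\R^3$ there are at most $N$ open half-spaces, called \emph{caps}, each of probability at most $\kappa$ and with probabilities summing to at most $30$, that cover all but $N$ vertices of the convex hull of the support.
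\end{lemma}

\begin{proof}
Work in the affine hull of the support. Take the convex hull of $i$ independent samples and a fixed small simplex in the interior of the hull of the support. The open half-spaces beyond its facets cover all unsampled vertices.

Let $F_i\le2i+4$ be the expected number of facets. By symmetry and Euler's formula, one more sample creates at most $7$ facets on average when $i$ is large. It destroys the facets whose caps contain it. So the expected sum of the probabilities of the caps is at most $7+F_i-F_{i+1}$. For large $i_0$, this is at most $10$ for some $i\in[i_0,2i_0)$.

The probability that some cap has probability above $\kappa$ is $O(i^3(1-\kappa)^{i-3})$. Markov's inequality completes the proof.
\end{proof}

We shrink the caps slightly so that no point of the support lies on their boundaries.

For the second tool, suppose that $t_0,t_1$ are fixed functionals, that $t_0(v(e))>0$, and that the ratios $s=t_1/t_0$ of different edges are different. We scale so that $t_0(v(e))=1$, and call $s$ the \emph{time}. Divide the time axis into nested partitions with $2^k$ intervals of probability $2^{-k}$ each, avoiding the times of the edges as division points. Let $T_k$ be the interval that contains the time of $e$. These partitions are kept when we condition later. A class $X$ is \emph{mobile} if
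\[
\E\,\max_T\Pr(T_k=T\mid X)\to0\qquad(k\to\infty).
\]
Mobility survives conditioning on large events.

\begin{lemma}\label{lem:mobile}
After conditioning on a large event, two classes are mobile.
\end{lemma}

\begin{proof}
Let $g_k^X(e)$ be the conditional probability of the interval $T_k(e)$, given the facet $X(e)$. Consider it on the ultraproduct with its Loeb measure \cite{Lo}, where every measurable set differs from an event by a set of measure zero. There $g_k^X$ decreases to a limit $g^X$.

Suppose that $g^X,g^Y>\rho$ on a set of measure greater than $\rho$. On the event $\{g_k^X>\rho,\ g_k^Y>\rho\}$, each of the two classes leaves at most $1/\rho$ possible values for $T_k$. This contradicts $(*)$ for large $k$.

Thus almost everywhere at least two of the three limits vanish. Condition on a large event on which the same two vanish almost everywhere.
\end{proof}

\subsection{The Two Cases}

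Choose a generic vector $y_0$ inside the cone and a generic vector $y_1$. Order the facets by $f(y_1)/f(y_0)$, and divide this order into finitely many intervals, each of small probability for every class. By $(*)$, two classes rarely fall into the same interval. So after conditioning, the classes lie in three disjoint intervals. Call them $L,M,R$ from left to right.

Say that a vector \emph{separates} a class if that class is negative on it and the other two are positive. There are fixed vectors $y_L,y_R$ in the span of $y_0,y_1$ that separate $L$ and $R$. Being separating is an open condition, so such vectors may be perturbed to generic ones.

\paragraph{Case 1:} some fixed vector $y_M$ separates $M$ on a large event.\\
Condition on this event, and let $V$ be the span of $y_0,y_1,y_M$. Take $y_L,y_R$ generic in $V$. Let $t_0,t_1$ be a generic basis of the functionals that vanish on $V$. After conditioning and a choice of sign, they define a time as above. Apply Lemma~\ref{lem:mobile}. Rename the classes so that $A$ and $Z$ are mobile and $B$ is the third, and let $y_A,y_B,y_Z\in V$ be their separating vectors.

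\paragraph{Case 2:} no fixed vector separates $M$ on a large event.\\
We claim the following.
\begin{equation}\label{eq:small}
\parbox{0.82\textwidth}{For each fixed hyperplane, the event that the facet $M$ has points strictly on both of its sides is null.}
\end{equation}
Suppose this event is large for some hyperplane. The hyperplane meets $P$ in a $3$-polytope. Restrict all facets to it and normalize them at an interior point. They become points of a $3$-dimensional affine space, whose open half-spaces have the form $\{f:f(y)<0\}$. On our event, $M$ is a vertex of the convex hull of these points and coincides with no other facet.

Apply Lemma~\ref{lem:caps} to the average of the distributions of the three classes. On our event, $M$ almost surely lies in some cap $W$. By the hypothesis of this case, $L$ or $R$ almost surely lies in $W$ too. Each class lies in at most $90$ caps on average. For small $\kappa$ this contradicts $(*)$, which proves \eqref{eq:small}.

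Now put $A=L$, $Z=M$, $B=R$, and let $y_B$ be a generic vector near $y_R$. Let $t_0,t_1$ be generic functionals that vanish on $y_B$, and condition so that they define a time. By \eqref{eq:small}, $Z$ cannot be mobile. So after applying Lemma~\ref{lem:mobile}, $A$ is mobile.

\paragraph{Common notation.}
In both cases, scale the facets of $A$ and $Z$ so that $f(y_B)=1$. Project $\{t_0=1\}$ along $y_B$ onto $\R^3$, and let $u(e)$ be the image of $v(e)$. Time is an affine function on $\R^3$, and so is the difference of two scaled facets.

A positive combination of $A(e)$ and $B(e)$ vanishes on $y_B$. It is zero at $v(e)$ and positive on all other edges of the family. Hence the points $u(e)$ are distinct vertices of their convex hull.

For a facet $f$ of class $X\in\{A,Z\}$, let $K_f$ be the convex hull of the points $u(e)$ with $X(e)=f$. These sets are kept unchanged when we condition later. If $g\ne f$ belongs to the same class, then $f<g$ on $K_f$. In particular, $K_f$ and $K_g$ are disjoint.

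\subsection{Ordering the Facets of One Class}

Fix $\delta=\eta^2/200$.

\paragraph{Spread facets.}
Suppose we are given $N$ caps, a cap $c(e)\ni u(e)$ assigned to each edge, and an integer $k$. Call a facet $f$ of class $X$ \emph{spread} if, conditioned on $X=f$,
\begin{itemize}
\item each cap assigned to an edge of $f$ contains $u$ with probability at most $\delta/10$, and
\item each value of $T_k$ has probability at most $\delta/(100N)$.
\end{itemize}
Call the class \emph{spread} if its facet is spread with probability at least $1-\delta$.

We claim that, from any stage on, one more conditioning makes one of $A,Z$ spread, for suitable caps and $k$, and that in Case~2 it is $A$.

Apply Lemma~\ref{lem:caps} to $u$, and discard the null set of uncovered edges. Put $\rho=(\delta/10)^2$. Let $G_X$ be the event that the cap $c(e)$ has conditional probability at most $\rho$ given $X(e)$. The average number of caps with conditional probability above $\rho$ is at most $30/\rho$. So $(*)$, with $W=c$, gives $\Pr(G_A\cup G_Z)\ge\frac12$ for small $\kappa$. In Case~2, $G_Z$ is null by \eqref{eq:small}.

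Hence $\Pr(G_X)\ge\frac14$ for a mobile class $X\in\{A,Z\}$. Condition on $G_X$. The facets with $\Pr(G_X\mid X=f)<\sqrt\rho$ now have total probability at most $4\sqrt\rho$, and all others satisfy the first requirement. Mobility gives the second with probability at least $1-\delta/2$ for large $k$. This proves the claim.

\paragraph{Cells and test lines.}
Divide the edges into finitely many \emph{cells}, according to $T_k$, to $c(e)$, and to the set of caps that contain $u(e)$. A subset of $\R^3$ \emph{meets} a cell if it contains $u(e)$ for some $e$ in the cell. A \emph{test line} is a line of the form $\partial c\cap\{s=\tau\}$, where $c$ is a cap and $\tau$ is a division point of $T_k$ that lies between the times of two edges.

\begin{lemma}\label{lem:net}
Let $f$ be spread. If a convex set $K$ meets cells of total conditional probability greater than $\delta$, given $X=f$, then some test line meets both $K$ and $K_f$.
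\end{lemma}

\begin{proof}
Keep only the cells that are met by $K$ and contain an edge of $f$. Split them at division points into an early, a middle and a late part, each of conditional probability at least $\delta/4$.

Some cap $c$ is assigned in the middle part with conditional probability at least $\delta/(4N)$, and hence in several time intervals. Choose a division point $\tau$ between two of them. The early and the late part each contain a cell outside $c$.

We now have two cells inside $c$ and two cells outside $c$, and each pair lies on opposite sides of $\tau$. A convex set that meets all four meets the plane $s=\tau$ both inside and outside $c$. So it meets $\partial c\cap\{s=\tau\}$. This applies to $K$ and to $K_f$.
\end{proof}

\paragraph{Preparing a class.}
We call a class $X\in\{A,Z\}$ \emph{prepared} if (a) holds and, in Case~1, (b) holds as well.
\begin{itemize}
\item[(a)] There are a fixed plane and an interval $I$ containing the times of all edges, such that for each $\tau\in I$ the plane meets $\{s=\tau\}$ in a line $\ell_\tau$ that meets $K_f$ for every facet $f$ of $X$.
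\end{itemize}
The lines $\ell_\tau$ are parallel, and we orient them alike. The order in which they meet $K_f$ and $K_g$ is given by the sign of the slope of $f-g$ along them. So it does not depend on $\tau$. Denote this linear order by $\prec$. In Case~1, let $Y$ be the other member of $\{A,Z\}$.
\begin{itemize}
\item[(b)] For every finite partition of the facets of $X$, the facet $f=X(e)$ almost surely has a \emph{partner} $f^+$ in its own part, that is, a facet with $f\prec f^+$ and $f^+(y_Y)<f(y_Y)$.
\end{itemize}
Both properties survive conditioning. For (b), refine the partition by whether a facet is discarded.

A spread class can be prepared by conditioning. For (a), run the proof of Lemma~\ref{lem:net} with all cells. Among the intervals in which $c$ is assigned in the middle part, discard the first and the last. One of the others, $I$, has conditional probability at least $\delta/(5N2^k)$. Then $K_f$ meets $\partial c\cap\{s=\tau\}$ for every $\tau\in I$. There are finitely many pairs $(c,I)$. So we may condition on the event that $X$ has a given pair and that $T_k=I$.

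If (b) fails for some partition, condition on a large set of facets without a partner that lie in one part. On this set $f(y_Y)$ increases along $\prec$, its values being distinct by genericity. Reverse $\prec$. Now, in any partition, only the last facet of each part lacks a partner.

We alternately make a class spread and, if it is not yet prepared, prepare it. After at most three rounds the spread class is already prepared. Case~1 is symmetric in $A$ and $Z$, so in both cases we may assume that \emph{$A$ is spread and prepared}. There is no further conditioning.

\paragraph{Types.}
The \emph{type} of a facet $f$ of $A$ records, for each test line $\ell\subset\{s=\tau\}$, whether $K_f$ meets $\ell$. If $\ell$ crosses $\ell_\tau$ in a single point, the type also records whether $K_f$ contains this point and, if not, which of the four half-lines it meets. There are finitely many types.

Suppose the sets $K_f$ of one type meet $\ell$. They contain pairwise disjoint segments from $\ell$ to $\ell_\tau$ in the plane $s=\tau$. These join the same two half-lines, or two parallel lines. Hence the order of the sets along $\ell$ is $\prec$ or its reverse.

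For facets $f\prec g\prec h$ of one type, define the convex set
\[
N(f,g,h)=\{u\in\R^3:\ g\ge f\ \text{ and }\ g\ge h\}.
\]
It misses every test line that meets $K_g$. Indeed, $g-f$ and $g-h$ are both negative at a point of $K_g$ on the line, and their slopes along the line have opposite signs. Lemma~\ref{lem:net} now gives:
\begin{equation}\label{eq:good}
\parbox{0.82\textwidth}{If $a$ is spread and has the same type as $f\prec g\prec h$, then, given $A=a$, the set $N(f,g,h)$ meets the cell of $e$ with probability at most $\delta$.}
\end{equation}

\subsection{The Contradiction}

Divide the order $\prec$ into nested partitions with $2^j$ intervals of equal probability. Let $D_j$ be the interval that contains $A$. Let $Q$ record the cell of $e$ and the type of $A$. By \eqref{eq:ent},
\[
H(D_J\mid Z,Q)\ge\eta J-O(1)\qquad(J\to\infty).
\]
By the chain rule, $H(D_{j+1}\mid Z,Q,D_j)\ge\eta/2$ for some $j$, which we fix.

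Draw edges $e,e'$ that are conditionally independent given their common value of $(Z,Q,D_j)$. Write $v=v(e)$, $v'=v(e')$, $a=A(e)$, $a'=A(e')$ and $z=Z(e)=Z(e')$. The binary entropy of $p$ is at most $2\sqrt{p(1-p)}$. So with probability at least $\eta^2/16$, the facet $a'$ lies in the lower half of $D_j$ and $a$ lies in the upper half.

On this event, let $m$ be the last facet of their common type in the lower half, and $m'$ the first one in the upper half. In Case~1, let $a^+$ be a partner of $a$, chosen as a function of $a$, for a refinement of the partition into types that is specified below. Then
\[
a'\preceq m\prec m'\preceq a\prec a^+,
\]
where the last term is omitted in Case~2.

Delete repetitions from this list. It has at most three triples of consecutive terms, and each triple is determined by $a'$ alone or by $a$ alone. Both edges have the given distribution, and they lie in the same cell. So by \eqref{eq:good}, except with probability $6\delta$, the set $N(f,g,h)$ of none of these triples meets that cell.

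At $v'$ the first term of the list is smaller than the second. Since $u(e')$ lies in none of the sets $N(f,g,h)$, the values at $v'$ then increase strictly along the whole list. At $v$, the same argument applies starting from $a$ and going backwards. Therefore
\begin{equation}\label{eq:final}
m(v')<m'(v'),\qquad m'(v)<m(v),\qquad\text{and in Case~1,}\quad a(v')<a^+(v').
\end{equation}

\paragraph{End of Case 2.}
With probability at least $\eta^2/16-6\delta>0$, the facet $z=M$ has points strictly on both sides of the hyperplane $m=m'$. There are only finitely many such hyperplanes, and they are fixed. This contradicts \eqref{eq:small}.

\paragraph{End of Case 1.}
Let $q$ be the number of values of $(Q,D_j)$. Then
\[
\Pr\bigl(T_l(e)=T_l(e')\bigr)\le q\,\E\max_T\Pr(T_l=T\mid Z).
\]
Since $Z$ is mobile, we can fix $l$ so that this is at most $\delta$.

Say that a facet \emph{uses} an interval if one of its edges has its time there. Since $A$ is mobile, we can fix $l'>l$ so that, with probability at least $1-\delta$, the interval $T_{l'}(e)$ is neither the first nor the last one used by $a$ within $T_l(e)$. We take partners with respect to the partition by type and by the set of used intervals of level $l'$.

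Since $8\delta<\eta^2/16$, there is an outcome in which \eqref{eq:final} holds and $a^+$ has an edge $e^+$ whose time lies strictly between those of $e$ and $e'$. Write $b=B(e)$, $v^+=v(e^+)$, $b^+=B(e^+)$ and $z^+=Z(e^+)$. The rest is linear algebra.

Let $[\cdot,\cdot,\cdot]$ denote the determinant of three functionals restricted to $V$. Take one functional from the convex hull of each class. They are linearly independent on $V$. Otherwise, since all are positive at $y_0$, one would be a nonnegative combination of the other two, contrary to its separating vector. So we may assume that all such determinants, taken in the order $A,B,Z$, are positive.

On $V$ write $a^+=\alpha_1a+\beta_1b+\gamma_1z$. Then $\alpha_1>0$. The difference of the two sides vanishes on $V$, so on $\{t_0=1\}$ it depends only on time. It is positive at $v$. If $\beta_1,\gamma_1\ge0$, then $a^+$ would be positive at all points of the cone with $t_0=1$ and with the time of $v$. This contradicts (a). So $\beta_1$ and $\gamma_1$ are not both nonnegative.

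At $w=y_Z-a(y_Z)y_B\in V$ we have
\[
a(w)=0,\qquad b(w)>0,\qquad z(w)<0,\qquad a^+(w)<0,
\]
the last inequality because $a^+$ is a partner of $a$. Thus $\beta_1\ge0$ would force $\gamma_1>0$. Hence $\beta_1<0$, that is, $[a,a^+,z]<0$.

In the same way write $a=\alpha_2a^++\beta_2b^++\gamma_2z^+$ on $V$. Again $\beta_2$ and $\gamma_2$ are not both nonnegative. At $y_Z-a^+(y_Z)y_B$ the functional $a^+$ vanishes, $a$ and $b^+$ are positive, and $z^+$ is negative. Thus $\gamma_2\ge0$ would force $\beta_2>0$. Hence $\gamma_2<0$, that is, $[a^+,b^+,a]<0$.

By Cramer's rule, these two signs give
\[
a^+=\alpha a-\beta b^++\gamma z\quad\text{on }V,\qquad\text{with }\alpha,\beta,\gamma>0.
\]
Evaluating at $y_B$ gives $1=\alpha-\beta b^+(y_B)+\gamma$, so $\alpha<1$.

The functional $g=\alpha a+\gamma z-a^+-\beta b^+$ vanishes on $V$, so it is an affine function of time on $\{t_0=1\}$. We have $g(v)<0<g(v^+)$. The time of $v^+$ lies between the times of $v$ and $v'$, so $g(v')>0$. Since $z(v')=0$, it follows that
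\[
a(v')\ \ge\ \alpha a(v')\ >\ a^+(v')+\beta b^+(v')\ \ge\ a^+(v').
\]
This contradicts \eqref{eq:final}. Hence $\Phi$ is bounded, and Theorem~\ref{thm:core} is proved.\qed

\end{document}
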